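\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mob}{\mathsf{M\ddot{o}b}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}

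\title{\bf On Diffeomorphism Covariance for Strongly Additive Split Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study whether a strongly additive M\"obius covariant net with the split property must be diffeomorphism covariant.
We prove that it must if its half-line algebras can be embedded, covariantly under translations and dilations, into a possibly infinite tensor product of conformal nets.
This covers every net obtained from conformal nets by countable tensor products, subnets and dual nets, in any order.
For the strongly additive nets of this class, the split property and diffeomorphism covariance are therefore equivalent.
We assume neither finiteness of the $\mu$-index nor any bound on the density of states, and the ambient central charge may be infinite.
The question remains open for nets without such an embedding.
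\end{abstract}

\section{Introduction}

The observables of a chiral conformal field theory can be described by a net of von Neumann algebras $I\mapsto\cA(I)$ over the intervals of $S^1$.
Two degrees of symmetry are in use for such nets.
The weaker one is covariance under the M\"obius group, and it already implies the Bisognano-Wichmann property and Haag duality~\cite{BGL93,GF93}.
The stronger one is covariance under $\Diff^+(S^1)$, which amounts to the existence of a stress-energy tensor.

There are two standard ways to obtain a M\"obius covariant net without a stress-energy tensor.
The first is to take a derivative of the $U(1)$-current~\cite{GLW98,Kos03}.
The resulting net has the split property (cf.~\cite{DLR01}), but it is not strongly additive.
The second, due to Carpi and Weiner~\cite{CW05}, is to take an infinite tensor product of conformal nets.
The resulting net can be strongly additive, but it does not have the split property.
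In the other direction, Morinelli, Tanimoto and Weiner proved that diffeomorphism covariance implies the split property~\cite{MTW18}.

These results leave the question whether strong additivity and the split property together force diffeomorphism covariance.
It is a form of the quantum Noether problem.
The split property provides local implementations of the translations~\cite{BDL86}, and one asks whether they come from an energy density.
Carpi recovered the density from the local implementations in some models where it is known to exist~\cite{Car99}.

A natural place to look for a counterexample is among combinations of the two constructions above.
One starts from infinitely many currents or other conformal fields, selects a subnet small enough to be split, and passes to the dual net~\cite{GLW98} to restore strong additivity.
We show in this article that no such procedure can succeed.
We call $\cA$ a half-line subnet of $\cB$ if its half-line algebras are embedded in those of $\cB$ compatibly with translations and dilations.
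The special conformal transformations of the two nets may be unrelated, so this notion includes derivative nets and dual nets as well as ordinary subnets.
Our main result (Theorem~\ref{thm:main}) implies that a strongly additive half-line subnet of a countable tensor product of conformal nets is diffeomorphism covariant if and only if it has the split property.
This falls short of an answer for arbitrary M\"obius covariant nets, since we do not know that every split net has an embedding of this kind.

Let us describe the method.
For a unitary subalgebra of a unitary vertex operator algebra, a conformal vector is obtained by orthogonal projection of the ambient one (see~\cite[Section 5]{CKLW18}).
We follow this idea, but meet two difficulties.
First, our projection does not commute with the M\"obius group.
Here strong additivity shows that the projection of a stress-energy tensor is still a local field of dimension two, up to the derivative of a current.
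Second, an infinite tensor product has no stress-energy tensor, only a sequence of partial ones whose central charges diverge.
If the projections were unbounded as well, then normalizing them would give fields whose charges tend to zero.
The split property forces these fields to have a non-zero limit, and strong additivity excludes a non-zero field of dimension two with zero charge.

The plan of the article is the following.
Section~\ref{sec:prelim} fixes our conventions on nets and standard subspaces.
In Section~\ref{sec:fields}, we study fields of dimension two in an arbitrary M\"obius covariant net and obtain energy bounds which do not involve a central charge.
We deduce a criterion for diffeomorphism covariance.
In Section~\ref{sec:main}, we verify this criterion for half-line subnets.

\section{Preliminaries}\label{sec:prelim}

\subsection{M\"obius covariant nets}

We identify $S^1$ with $\RR\cup\{\infty\}$ by $x=\tan(\theta/2)$.
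An interval is an open, connected, non-empty and non-dense subset of $S^1$.
We write $I'$ for the interior of the complement of $I$, and $J\Subset I$ if $\overline{J}\subset I$.
An interval is \emph{bounded} if its closure lies in $\RR$.
Inner products are linear in the second variable.

A \emph{M\"obius covariant net} $\cA$ is an isotonous family of von Neumann algebras $\cA(I)$ on a Hilbert space $\cH$, commuting for disjoint intervals and covariant under a positive energy unitary representation $U$ of $\Mob$.
The vacuum $\Omega$ is required to be cyclic for the net and to span the $U$-invariant vectors.
We use the following standard consequences~\cite{BGL93,GF93,FJ96}.
The vacuum is cyclic and separating for each $\cA(I)$, we have $\cA(I)'=\cA(I')$ and $\cA(I)=\bigvee_{J\Subset I}\cA(J)$, and the Bisognano-Wichmann property holds.

\begin{definition}
Let $\cA$ be a M\"obius covariant net.
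\begin{enumerate}
\item $\cA$ is \emph{strongly additive} if $\cA(I)=\cA(I_1)\vee\cA(I_2)$ whenever $I_1,I_2$ are the components of $I$ minus a point.
\item $\cA$ is \emph{split} if $yz\mapsto y\otimes z$ extends to an isomorphism of $\cA(I)\vee\cA(J)$ onto $\cA(I)\,\overline{\otimes}\,\cA(J)$ whenever $\overline I\cap\overline J=\emptyset$.
\item $\cA$ is \emph{diffeomorphism covariant}, or a \emph{conformal net}, if $U$ extends to a strongly continuous projective unitary representation of $\Diff^+(S^1)$ such that $U(\gamma)\cA(I)U(\gamma)^*=\cA(\gamma I)$, and such that $U(\gamma)$ commutes with $\cA(I)$ when $\gamma|_I=\mathrm{id}$.
\end{enumerate}
\end{definition}

If $\cA$ is strongly additive and $I=(\alpha,\beta)$ is bounded, then
\begin{equation}\label{eq:SA}
\cA(I')=\cA((-\infty,\alpha))\vee\cA((\beta,\infty)).
\end{equation}

Let $P$ and $L_0$ be the generators of the translations and the rotations.
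They correspond to the vector fields $\partial_x=(1+\cos\theta)\partial_\theta$ and $\partial_\theta=\frac12(\partial_x+x^2\partial_x)$.
The rotation by $\pi$ exchanges $\partial_x$ and $x^2\partial_x$, so $0\le P\le 2L_0$.
We set $\cH_k=\ker(L_0-k)$ and denote by $\cH^\fin$ the linear span of these spaces, which may have infinite dimension.
We put $\|\eta\|_s=\|(1+L_0)^s\eta\|$ and write $\cH^\infty$ for the Fr\'echet space of vectors for which all these norms are finite.
It is the space of smooth vectors of $U$, and each $U(g)$ is bounded for $\|\cdot\|_{1/2}$.

\subsection{Standard subspaces}

Let $\cK(I)$ be the closure of $\{y\Omega: y=y^*\in\cA(I)\}$.
By modular theory and Haag duality,
\begin{equation}\label{eq:duality}
\cK(I)=\{\xi\in\cH:\langle\xi,z\Omega\rangle\in\RR\ \text{for all}\ z=z^*\in\cA(I')\},
\end{equation}
and $\cK(I)\cap i\cK(I)=\{0\}$.

We recall the concrete form of these subspaces from~\cite{GLW98}.
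The irreducible representation of $\Mob$ of lowest weight $d\ge1$ acts on $\fh_d=L^2(\RR_+,p^{2d-1}dp)$.
Translations act by $\xi(p)\mapsto e^{isp}\xi(p)$ and dilations by $\xi(p)\mapsto\lambda^d\xi(\lambda p)$, and this representation of the translation-dilation group is irreducible.
For $f\in C_c^\infty(\RR,\RR)$, let $[f]_d\in\fh_d$ be the restriction of $\hat f(p)=\int e^{ipx}f(x)dx$ to $p>0$.
For bounded $I$, let $\cK_d(I)$ be the closure of $\{[f]_d:\supp f\subset I\}$.
The Bisognano-Wichmann property gives real Hilbert spaces $M_d$ such that
\begin{equation}\label{eq:decomp}
\cH=\CC\Omega\oplus\bigoplus_{d\ge1}\fh_d\otimes_\RR M_d,\qquad
\cK(I)=\RR\Omega\oplus\bigoplus_{d\ge1}\cK_d(I)\otimes_\RR M_d .
\end{equation}

Let $\cT_1$ be the space of smooth real functions on $S^1$, and $\cT_2$ the space of smooth real vector fields.
We regard $f\in C_c^\infty(\RR,\RR)$ as the element $f\partial_x$ of $\cT_2$ when $d=2$.
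For $d=1,2$, the map $f\mapsto[f]_d$ extends to a continuous map $\cT_d\to\fh_d$ which intertwines the push-forward action $g_*$ of $\Mob$.
For $v\in M_d$ we write $v(f)=[f]_d\otimes v$.
This vector lies in $\cK(I)$ if $\supp f\subset I$.

\begin{lemma}\label{lem:bounded}
If $I$ is bounded, then every element of $\cK_d(I)$ is a bounded function of $p$.
\end{lemma}

\begin{proof}
For $\supp f\subset I$ we have $\|\hat f\|_\infty^2\le|I|\,\|f\|_{L^2}^2$.
Splitting Plancherel's integral at $|p|=\delta$ gives
\[
2\pi\|f\|_{L^2}^2\le2\delta|I|\,\|f\|_{L^2}^2+2\delta^{1-2d}\|[f]_d\|^2 .
\]
With $\delta=1/|I|$, we get $\|\hat f\|_\infty\le C\|[f]_d\|$, and this estimate passes to the closure.
\end{proof}

\subsection{Smooth elements}

Let $\cS(I)$ be the set of $y\in\bigcup_{J\Subset I}\cA(J)$ for which $g\mapsto U(g)yU(g)^*$ is smooth in norm.
It is a $*$-algebra whose elements act continuously on $\cH^\infty$.
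Averaging over small neighborhoods of the identity in $\Mob$ shows that it is weakly dense in $\cA(I)$.

\begin{lemma}\label{lem:RS}
The subspace $\cS(I)\Omega$ is dense in $\cH^\infty$.
\end{lemma}

\begin{proof}
Suppose that a continuous functional $\psi$ on $\cH^\infty$ vanishes on $\cS(I)\Omega$, and let $y\in\cS(I)$.
The function $s\mapsto\psi(e^{isL_0}y\Omega)$ vanishes near $0$ and is the boundary value of a function holomorphic in the upper half-plane.
Hence it is zero, and so are its Fourier coefficients.
Since $\cS(I)\Omega$ is dense in $\cH$, it follows that $\psi$ vanishes on each $\cH_k$.
\end{proof}

\section{Fields of dimension two}\label{sec:fields}

Throughout this section, $\cA$ is an arbitrary M\"obius covariant net.

\subsection{Regular vectors}

\begin{definition}\label{def:regular}
Let $d\in\{1,2\}$.
We say that $v\in M_d$ is \emph{regular} if there are symmetric operators $\Phi_v(f)$ on $\cH^\infty$, depending linearly on $f\in\cT_d$, with the following properties:
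\begin{enumerate}
\item The map $(f,\eta)\mapsto\Phi_v(f)\eta$ is continuous from $\cT_d\times\cH^\infty$ to $\cH^\infty$.
\item $\Phi_v(f)\Omega=v(f)$.
\item If $\supp f\subset I$, then $\Phi_v(f)$ commutes with $\cS(I')$ on $\cH^\infty$.
\end{enumerate}
For regular $a\in M_2$, we call $Q_a=\Phi_a(\partial_x)$ the \emph{charge} of $a$.
\end{definition}

If $\supp f\subset I$, then $\Phi_v(f)y\Omega=yv(f)$ for $y\in\cS(I')$.
By Lemma~\ref{lem:RS} and a partition of unity, $\Phi_v$ is determined by $v$.
Thus the regular vectors form a linear space on which $v\mapsto\Phi_v$ is linear, and $U(g)\Phi_v(f)U(g)^*=\Phi_v(g_*f)$.
By (iii) and Haag duality, the closure of $\Phi_v(f)$ is affiliated with $\cA(I)$.

The field $\Phi_v$ is also local with respect to itself.
Indeed, let $f$ and $h$ be supported in intervals $I$ and $J$ with disjoint closures, and let $K$ be an interval disjoint from both.
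For $y_1,y_2\in\cS(K)$ we have
\[
\langle y_1\Omega,[\Phi_v(f),\Phi_v(h)]y_2\Omega\rangle=\langle y_1v(f),y_2v(h)\rangle-\langle y_1v(h),y_2v(f)\rangle .
\]
The right-hand side vanishes, as one sees by approximating $v(f)$ and $v(h)$ by vectors of self-adjoint elements of $\cA(I)$ and $\cA(J)$.

For regular $a\in M_2$, we extend $\Phi_a$ complex linearly and put $a_m=\Phi_a(e^{im\theta}\partial_\theta)$.
With $L_0,L_{\pm1}$ the corresponding generators of $\Mob$, covariance gives
\begin{equation}\label{eq:covariance}
[L_m,a_n]=(m-n)a_{m+n}\qquad(m=0,\pm1).
\end{equation}
Hence $a_m$ maps $\cH_k$ boundedly into $\cH_{k-m}$, and its adjoint is given by $a_{-m}$.

We will use two known results on stress-energy tensors.

\begin{theorem}[\cite{GW85,TL99,FH05}, see also~\cite{Car04,CW05}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item A conformal net has a regular vector $t\in M_2$ with $Q_t=P$. Its field $T=\Phi_t$ satisfies $\|T(f)\eta\|_s\le C_{f,s}\|\eta\|_{s+1}$, and $T(f)$ is bounded below whenever $f\ge0$.
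\item A unitary representation of the Virasoro algebra on $\cH^\fin$, in which $L_0$ is the given rotation generator, integrates to a strongly continuous projective unitary representation of $\Diff^+(S^1)$. The smeared generators $T(f)$ are essentially self-adjoint on $\cH^\infty$, and $e^{isT(f)}$ represents the flow of $f$.
\end{enumerate}
\end{theorem}

Regularity can be checked by a form estimate.
We say that $\xi\in\cK(I)$ is \emph{linearly bounded on $I$} if there is a constant $C$ with
\[
|\langle y_1\Omega,y_2\xi\rangle|\le C\|y_1\Omega\|_{1/2}\|y_2\Omega\|_{1/2}\qquad\text{for all}\ y_1,y_2\in\cS(I').
\]
Such vectors form a real linear space, which $U(g)$ maps onto the corresponding space for $gI$.

\begin{lemma}\label{lem:existence}
Let $d\in\{1,2\}$ and $v\in M_d$.
Suppose that $v(f)$ is linearly bounded on $I$ for every bounded interval $I$ and every $f$ supported in $I$.
Then $v$ is regular.
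\end{lemma}

\begin{proof}
By covariance, the hypothesis holds for all intervals.
For $\supp f\subset I$, put $q_f(y_1\Omega,y_2\Omega)=\langle y_1\Omega,y_2v(f)\rangle$.
This is a Hermitian form on $\cS(I')\Omega$ by Eq.~\eqref{eq:duality}, and it extends to a bounded form for $\|\cdot\|_{1/2}$ by Lemma~\ref{lem:RS}.
We have
\begin{equation}\label{eq:formlocal}
q_f(y^*\eta,\eta')=q_f(\eta,y\eta')\qquad(y\in\cS(I'),\ \eta,\eta'\in\cH^\infty),
\end{equation}
since this holds on $\cS(I')\Omega$.
The extension does not change when $I$ is enlarged.
By the closed graph theorem, it depends continuously on $f$ when the support is kept in a fixed compact subset of $I$.
These local distributions therefore glue to a distribution $f\mapsto q_f$ on $S^1$ with values in the Banach space of bounded forms.
It has finite order, and it is M\"obius covariant by construction.

By rotation covariance, the $m$-th Fourier coefficient of $q$ is the form of an operator $v_m$ which maps $\cH_k$ to $\cH_{k-m}$.
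For some $C$ and $r$, its norm there is at most $C(1+|m|)^r(1+k)^{1/2}(1+k+|m|)^{1/2}$.
Summing against the Fourier coefficients of $f$, we obtain operators $\Phi_v(f)$ satisfying (i) and (ii) of Definition~\ref{def:regular}.
Property (iii) is Eq.~\eqref{eq:formlocal}.
\end{proof}

\subsection{Commutation relations and uniform bounds}

The next lemma is the argument of L\"uscher and Mack (see~\cite{FST89}).
We include it because $\Omega$ need not be cyclic for our field.

\begin{lemma}\label{lem:LM}
Let $a\in M_2$ be regular.
There are operators $\Lambda_k$ on $\cH^\fin$ such that
\[
[a_m,a_n]=(m-n)\Lambda_{m+n}+\kappa\,(m^3-m)\delta_{m+n,0},\qquad 6\kappa=\|a_{-2}\Omega\|^2 .
\]
\end{lemma}

\begin{proof}
Put $a(z)=\sum_ma_mz^{-m-2}$.
The commutator of the field with itself is a distribution of finite order supported on the diagonal, so it is annihilated by a power of $z-w$.
By~\cite[Chapter 2]{Kac98}, we can write
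\[
[a(z),a(w)]=\sum_{j=0}^Nc_j(w)\,\partial_w^j\delta(z-w)/j!
\]
with $N\ge3$.
The top coefficient satisfies $[L_{-1},c_N(w)]=\partial_wc_N(w)$.
Hence $c_N(w)\Omega=e^{wL_{-1}}\zeta$, where $\zeta=a_{N-1}a_{-2}\Omega$ belongs to $\cH_{3-N}$.
This vector is zero for $N>3$ and a multiple of $\Omega$ for $N=3$.

We have $c_N(w)\delta(z-w)=(z-w)^N[a(z),a(w)]$.
So $c_N$, smeared with a function supported in $I$, is a finite sum of commutators of fields supported in $I$, and it commutes with $\cS(I')$.
By Lemma~\ref{lem:RS}, it is determined by its value on $\Omega$.
Thus $c_N=0$ if $N>3$, and after lowering $N$ to $3$ we find that $c_3$ is a constant.

For fixed $k$, it follows that $[a_m,a_{k-m}]$ is a polynomial in $m$ of degree at most three, whose cubic coefficient has the form $\kappa\delta_{k,0}$.
This polynomial changes sign under $m\mapsto k-m$, which gives the stated formula.
Applying the cases $m=-n=1$ and $m=-n=2$ to $\Omega$ determines $\kappa$.
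\end{proof}

Note that $\kappa$ is a universal multiple of $\|a\|^2$.
We introduce the convex and symmetric set
\[
\cN=\{a\in M_2: a\ \text{is regular and}\ -L_0\le a_0\le L_0\},
\]
and put $\cN_1=\{a\in\cN:\|a\|\le1\}$.
The recursion in the following proof is of the kind used in~\cite{Buc90,BSM90}.

\begin{lemma}\label{lem:uniform}
There is a universal constant $C$ such that every $a\in\cN_1$ satisfies
\begin{equation}\label{eq:uniform}
\|a_m|_{\cH_k}\|\le C(1+|m|)^2(1+k)^3 .
\end{equation}
The set $\cN_1$ is closed.
If $a^{(n)}\to a$ in $\cN_1$, then $\Phi_{a^{(n)}}(f)\eta\to\Phi_a(f)\eta$ for all $f\in\cT_2$ and $\eta\in\cH^\infty$.
\end{lemma}

\begin{proof}
On $\cH_k$ we have $\|a_0\|\le k$ and $\|L_{\pm1}\|\le k+1$.
Since $a_{\pm1}=\pm[L_{\pm1},a_0]$, we get $\|a_{\pm1}|_{\cH_k}\|\le2(k+1)^2$.
Therefore $2\Lambda_0=[a_1,a_{-1}]$ has norm at most $C_1(k+1)^4$ on $\cH_k$.
Fix $m\ge2$ and put $N(k)=\|a_{-m}|_{\cH_k}\|$, with $N(k)=0$ for $k<0$.
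Then $\|a_m|_{\cH_k}\|=N(k-m)$.
From $\|a_{-m}\eta\|^2=\|a_m\eta\|^2+\langle\eta,[a_m,a_{-m}]\eta\rangle$ and Lemma~\ref{lem:LM}, we obtain
\[
N(k)^2\le N(k-m)^2+C_1m(k+1)^4+\kappa m^3 .
\]
Iterating at most $k+1$ times proves Eq.~\eqref{eq:uniform}.

Now let $a^{(n)}\in\cN_1$ converge to $a\in M_2$.
The fields $\Phi_{a^{(n)}}$ are equicontinuous by Eq.~\eqref{eq:uniform}.
For $\supp f\subset I$ and $y\in\cS(I')$, we have $\Phi_{a^{(n)}}(f)y\Omega=ya^{(n)}(f)\to ya(f)$.
By Lemma~\ref{lem:RS} and a partition of unity, $\Phi_{a^{(n)}}(f)\eta$ converges in $\cH$ for all $f$ and all $\eta\in\cH^\infty$.
The modes of the limit satisfy Eq.~\eqref{eq:uniform}, and the remaining conditions defining $\cN_1$ pass to the limit.
\end{proof}

\subsection{The role of the split property}

Buchholz, D'Antoni and Longo showed that the split property implies compactness of certain sets of local excitations~\cite{BDL90}.
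Their sets come from bounded operators, and Lemma~\ref{lem:uniform} lets us apply the same idea to fields.

\begin{proposition}\label{prop:compact}
If $\cA$ is split, then $\cN_1$ is compact in the norm of $M_2$.
\end{proposition}

\begin{proof}
Suppose that it is not.
Since $\cN_1$ is closed, it contains a weakly convergent sequence whose mutual distances are at least $2\delta>0$.
Taking halves of consecutive differences, we get $b^{(n)}\in\cN_1$ with $\|b^{(n)}\|\ge\delta$ and $b^{(n)}\to0$ weakly.

Choose $f$ and $h$, supported in intervals $I$ and $J$ with disjoint closures, such that $\sigma=|\langle[f]_2,[h]_2\rangle|\ne0$.
A suitable far translate of $f\neq0$ serves as $h$, because $s\mapsto\langle[f]_2,e^{isp}[f]_2\rangle$ is a non-zero boundary value of a holomorphic function.
Let $X_n$ be the closure of $\Phi_{b^{(n)}}(f)$.
For $R>0$, put $y_n=X_n1_{[0,R]}(|X_n|)$.
Then $y_n\in\cA(I)$ and $\|y_n\|\le R$.
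By Lemma~\ref{lem:uniform},
\[
\|y_n\Omega-b^{(n)}(f)\|\le R^{-1}\|\Phi_{b^{(n)}}(f)^2\Omega\|\le C/R,
\]
where $C$ depends on neither $n$ nor $R$.
In the same way we obtain $z_n\in\cA(J)$ with $\|z_n\|\le R$ and $\|z_n\Omega-b^{(n)}(h)\|\le C/R$.
For $R\ge1$, it follows that
\begin{equation}\label{eq:lower}
|\langle y_n\Omega,z_n\Omega\rangle|\ge\sigma\delta^2-C'/R
\end{equation}
with $C'$ independent of $n$ and $R$.

Let $y$ and $z$ be the weak limits of $y_n$ and $z_n$ along a free ultrafilter.
Since $b^{(n)}\to0$ weakly, both $\|y\Omega\|$ and $\|z\Omega\|$ are at most $C/R$.
By the split property, the vacuum state is normal on $\cA(I)\,\overline{\otimes}\,\cA(J)$.
It is thus a norm limit of linear combinations of products of normal functionals.
Hence $\langle\Omega,y_n^*z_n\Omega\rangle$ converges along the ultrafilter to $\langle\Omega,y^*z\Omega\rangle$, whose modulus is at most $C^2/R^2$.
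This contradicts Eq.~\eqref{eq:lower} for large $R$.
\end{proof}

\subsection{The role of strong additivity}

\begin{proposition}\label{prop:injective}
Suppose that $\cA$ is strongly additive.
If $a\in M_2$ is regular and $Q_a=0$, then $a=0$.
\end{proposition}

\begin{proof}
Let $\chi$ be a smooth real function which is $0$ near $(-\infty,-1]$ and $1$ near $[1,\infty)$.
For $R\ge1$, put $\chi_R(x)=\chi(x)-\chi(x/R-3)$.
This function has compact support in $(-1,\infty)$ and equals $1$ near $[1,2R]$.
The vector $[\chi_R]_2$ is the difference of
\[
\xi(p)=\widehat{\chi'}(p)/(-ip)\in\fh_2
\]
and a vector of norm $\|\xi\|/R$.
Hence $[\chi_R]_2\to\xi$.

Let $y_-\in\cS((-\infty,-1))$ and $y_+\in\cS((1,\infty))$.
Then $\Phi_a(\chi_R)$ commutes with $y_-$.
For large $R$, the vector field $(1-\chi_R)\partial_x$ vanishes near the localization interval of $y_+$, so
\[
[\Phi_a(\chi_R),y_+]=[Q_a,y_+]=0 .
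\]
Thus, for each self-adjoint $z$ in the linear span of the products $y_-y_+$, the number $\langle a(\chi_R),z\Omega\rangle$ is real for large $R$.
The same then holds for $\langle\xi\otimes a,z\Omega\rangle$.
By Eq.~\eqref{eq:SA}, this span is a weakly dense $*$-subalgebra of $\cA((-1,1)')$.
Eq.~\eqref{eq:duality} now gives $\xi\otimes a\in\cK((-1,1))$.
But $\xi$ is unbounded near $p=0$, because $\widehat{\chi'}(0)=1$.
By Eq.~\eqref{eq:decomp} and Lemma~\ref{lem:bounded}, we get $a=0$.
\end{proof}

\subsection{A criterion for diffeomorphism covariance}

The passage from a Virasoro field to diffeomorphism covariance is standard (cf.~\cite{Car04}).
In our setting it takes the following form.

\begin{lemma}\label{lem:diff}
If some regular $a\in M_2$ has $Q_a=P$, then $\cA$ is diffeomorphism covariant.
\end{lemma}

\begin{proof}
The M\"obius transforms of $\partial_x$ span the Lie algebra of $\Mob$.
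Hence $a_m=L_m$ for $m=0,\pm1$.
Comparing Lemma~\ref{lem:LM} with Eq.~\eqref{eq:covariance} gives $\Lambda_k=a_k$ for all $k$.
So the $a_m$ form a unitary representation of the Virasoro algebra with central charge $12\kappa$.
By Theorem~\ref{thm:known}~(ii), it integrates to an extension of $U$ to $\Diff^+(S^1)$.

If $\supp f\subset I$, then $e^{is\Phi_a(f)}\in\cA(I)$.
The group of diffeomorphisms with compact support in $I$ is simple (see~\cite{Ban97}), so it is generated by such flows, and its elements are represented in $\cA(I)$.
If $\gamma|_I=\mathrm{id}$ and $J\Subset I$, then $\gamma$ has compact support in $J'$.
Hence $U(\gamma)$ commutes with every such $\cA(J)$, and therefore with $\cA(I)$.

Finally, we show that $U(\gamma)\cA(I)U(\gamma)^*=\cA(\gamma I)$.
Composing with a M\"obius transformation, we may assume $\gamma I=I$.
Given $J\Subset I$, choose $\gamma_1$ with compact support in $I$ which agrees with $\gamma$ on $J$.
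Then $U(\gamma)$ and $U(\gamma_1)\in\cA(I)$ act in the same way on $\cA(J)$, so $U(\gamma)\cA(J)U(\gamma)^*\subset\cA(I)$.
Letting $J$ exhaust $I$, and repeating the argument for $\gamma^{-1}$, we get the equality.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $\cA$ be strongly additive, and suppose that $\cA$ is split or that $\dim M_2<\infty$.
Suppose also that there are regular vectors $a^{(n)}\in M_2$ with
\[
0\le Q_{a^{(n)}}\le P\qquad\text{and}\qquad Q_{a^{(n)}}\to P
\]
as forms on $\cH^\infty$.
Then $\cA$ is diffeomorphism covariant.
\end{theorem}

\begin{proof}
Averaging the inequalities $0\le Q_{a^{(n)}}\le P$ with their conjugates under the rotation by $\pi$, we get $0\le a^{(n)}_0\le L_0$.
Thus $a^{(n)}\in\cN$.
The set $\cN_1$ is compact, by Proposition~\ref{prop:compact} in the split case and by Lemma~\ref{lem:uniform} in the finite-dimensional case.

Suppose that $\|a^{(n)}\|\to\infty$ along a subsequence.
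The unit vectors $a^{(n)}/\|a^{(n)}\|$ then eventually lie in $\cN_1$, and they have a limit point $b\in\cN_1$ of norm one.
Their charges lie between $0$ and $P/\|a^{(n)}\|$, so $Q_b=0$ by Lemma~\ref{lem:uniform}.
This contradicts Proposition~\ref{prop:injective}.

Hence $\|a^{(n)}\|\le R$ for some $R\ge1$, and $a^{(n)}/R\in\cN_1$.
A subsequence of $a^{(n)}$ therefore converges to a regular vector $a$, and $Q_a=P$ by Lemma~\ref{lem:uniform}.
Lemma~\ref{lem:diff} finishes the proof.
\end{proof}

\section{Diffeomorphism covariance for half-line subnets}\label{sec:main}

\subsection{Assumptions and notations}

\begin{definition}\label{def:approx}
An \emph{approximate stress-energy tensor} for a M\"obius covariant net $\cB$ is a sequence of regular vectors of dimension two whose fields $T_n$ and charges $P_n=T_n(\partial_x)$ satisfy the following:
\begin{enumerate}
\item $T_n(f)$ is bounded below for every vector field $f\ge0$.
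\item $0\le P_n\le P$ and $P_n\to P$ as forms on the smooth vectors.
\end{enumerate}
\end{definition}

No uniformity in $n$ is required in (i).
By Theorem~\ref{thm:known}~(i), a conformal net has a constant approximate stress-energy tensor.
A countable tensor product of conformal nets, taken with respect to the vacuum vectors, has one given by the sums of the stress-energy tensors of the first $n$ factors.

\begin{definition}\label{def:halfline}
Let $\cA$ and $\cB$ be M\"obius covariant nets on $\cH$ and $\cH_\cB$.
We say that $\cA$ is a \emph{half-line subnet} of $\cB$ if $\cH$ is a closed subspace of $\cH_\cB$, with projection $e$, and the following hold:
\begin{enumerate}
\item The two vacuum vectors agree, and the translations and dilations of $\cB$ restrict to those of $\cA$.
\item For each half-line $L=(\alpha,\infty)$ or $L=(-\infty,\alpha)$, every $y\in\cA(L)$ is the restriction of an element of $\cB(L)$ which commutes with $e$.
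\end{enumerate}
\end{definition}

\begin{remark}\label{rem:class}
This relation is transitive and is preserved by tensor products, and it includes M\"obius covariant subnets.
By~\cite{GLW98}, every M\"obius covariant net $\cA$ has a strongly additive \emph{dual net} on the same Hilbert space.
It has the same half-line algebras, translations and dilations as $\cA$, but in general a different representation of $\Mob$.
Thus each of the two is a half-line subnet of the other.
For example, the dual net of each derivative of the $U(1)$-current is the $U(1)$-current net.
It follows that every net obtained from conformal nets and derivative nets by countable tensor products, subnets and dual nets is a half-line subnet of a countable tensor product of conformal nets.
\end{remark}

From now on, $\cB$ has an approximate stress-energy tensor and $\cA$ is a strongly additive half-line subnet of $\cB$.
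The symbols $U$, $L_0$, $\cH^\infty$, $\cK(I)$, $M_d$ and $\cS(I)$ always refer to $\cA$.
We write $P$ for the translation generator of both nets.
Until Section~\ref{subsec:final}, we fix $n$ and abbreviate $T_n$ to $T$.

The smooth vectors of $\cB$ form a core for $P$.
So $P_n$ extends to a form on $D(P^{1/2})$, and (ii) of Definition~\ref{def:approx} remains true there.
Let $f\in C_c^\infty(\RR,\RR)$.
For small $\eps>0$, the vector fields $(1\pm\eps f)\partial_x$ are non-negative, so $P_n\pm\eps T(f)$ is bounded below.
Hence $T(f)$ extends to a Hermitian form $\tau_f$ on $D(P^{1/2})$ with
\begin{equation}\label{eq:Pbound}
\pm\tau_f\le C_f(1+P).
\end{equation}
If $\eta'\in D(P^{1/2})$ lies in the domain of the closure $\overline{T(f)}$, then
\begin{equation}\label{eq:formop}
\tau_f(\eta,\eta')=\langle\eta,\overline{T(f)}\eta'\rangle\qquad\text{for all}\ \eta\in D(P^{1/2}).
\end{equation}
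This follows from symmetry when $\eta$ is smooth for $\cB$, and by density in general.

\subsection{Compression of the stress-energy tensor}

For $f\in C_c^\infty(\RR,\RR)$, we put
\[
\Psi(f)=eT(f)\Omega\in\cH .
\]

\begin{lemma}\label{lem:compress}
Let $I$ be bounded and $\supp f\subset I$.
Then $\Psi(f)\in\cK(I)$, and
\begin{equation}\label{eq:compress}
\tau_f(\eta,y\Omega)=\langle\eta,y\Psi(f)\rangle\qquad\text{for all}\ \eta\in\cH^\infty,\ y\in\cS(I').
\end{equation}
In particular, $\Psi(f)$ is linearly bounded on $I$.
\end{lemma}

\begin{proof}
Write $I=(\alpha,\beta)$.
For $\eps\ge0$, let $\mathcal{Z}_\eps$ be the $*$-algebra generated by $\cA((-\infty,\alpha-\eps))$ and $\cA((\beta+\eps,\infty))$.
Each $z\in\mathcal{Z}_\eps$ is the restriction of some $\tilde z\in\cB((\alpha-\eps,\beta+\eps)')$ which commutes with $e$.
If $z$ is self-adjoint, we can take $\tilde z$ self-adjoint, and then
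\[
\langle\Psi(f),z\Omega\rangle=\langle T(f)\Omega,\tilde z\Omega\rangle\in\RR .
\]
Since $\mathcal{Z}_0$ is weakly dense in $\cA(I')$ by Eq.~\eqref{eq:SA}, we get $\Psi(f)\in\cK(I)$.

Let $y\in\cS(I')$.
It belongs to $\cA((\alpha-\eps,\beta+\eps)')$ for some $\eps>0$.
By Eq.~\eqref{eq:SA} and the Kaplansky density theorem, it is the strong limit of a bounded net $z_\lambda\in\mathcal{Z}_\eps$.
Let $\varphi\ge0$ be smooth, supported in $(-\eps,\eps)$ and of integral one.
For an operator $w$, write $w^\varphi=\int\varphi(s)e^{isP}we^{-isP}ds$.
The operator $\tilde z_\lambda^\varphi$ lies in $\cB(I')$, commutes with $e$ and restricts to $z_\lambda^\varphi$.
It commutes with $\overline{T(f)}$, and $\tilde z_\lambda^\varphi\Omega=\hat\varphi(P)z_\lambda\Omega$ lies in $D(P)$.
By Eq.~\eqref{eq:formop},
\[
\tau_f(\eta,\hat\varphi(P)z_\lambda\Omega)=\langle\eta,\tilde z_\lambda^\varphi T(f)\Omega\rangle=\langle\eta,z_\lambda^\varphi\Psi(f)\rangle .
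\]
Now $z_\lambda^\varphi\to y^\varphi$ strongly, and $\hat\varphi(P)z_\lambda\Omega\to\hat\varphi(P)y\Omega$ in the graph norm of $P$.
By Eq.~\eqref{eq:Pbound}, the identity therefore holds with $y$ in place of $z_\lambda$.
Letting $\varphi$ tend to the Dirac measure and using $y\Omega\in D(P)$, we obtain Eq.~\eqref{eq:compress}.
The last statement follows from Eq.~\eqref{eq:Pbound} and $P\le2L_0$.
\end{proof}

\begin{lemma}\label{lem:split_fields}
There are regular vectors $a\in M_2$ and $j\in M_1$ such that
\begin{equation}\label{eq:aj}
\Psi(f)=a(f)+j(f')\qquad\text{for all}\ f\in C_c^\infty(\RR,\RR).
\end{equation}
\end{lemma}

\begin{proof}
The map $[f]_2\mapsto\Psi(f)$ extends to a bounded operator $\fh_2\to\cH$ which intertwines translations and dilations.
Multiplication by $(-ip)^{2-d}$ is a unitary intertwiner from $\fh_2$ to $\fh_d$ for this group.
By Schur's lemma and Eq.~\eqref{eq:decomp}, we have
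\[
\Psi(f)=\sum_{d\ge1}(-ip)^{2-d}\hat f(p)\otimes v_d
\]
with $v_d$ in the complexification of $M_d$.

Take $f$ supported in a bounded interval $I$, with $\hat f(0)\ne0$.
Since $\Psi(f)\in\cK(I)$, the function $\langle w,v_d\rangle(-ip)^{2-d}\hat f(p)$ lies in $\cK_d(I)$ for every $w\in M_d$.
For $d\ge3$, Lemma~\ref{lem:bounded} forces $v_d=0$.
For $d=2$ and $d=1$, this function is a multiple of $[f]_2$ and of $[f']_1$ respectively.
Since $\cK_d(I)\cap i\cK_d(I)=\{0\}$, the coefficient is real.
Thus $a=v_2\in M_2$ and $j=v_1\in M_1$ satisfy Eq.~\eqref{eq:aj}.

It remains to prove regularity.
Let $I$ be bounded, and choose a non-affine $g\in\Mob$ for which $g^{-1}I$ is bounded.
For $f$ supported in $g^{-1}I$, we have $g_*f=(g'f)\circ g^{-1}$, and Eq.~\eqref{eq:aj} gives
\[
\Psi(g_*f)-U(g)\Psi(f)=j\Bigl(\bigl(\tfrac{g''}{g'}f\bigr)\circ g^{-1}\Bigr).
\]
The left-hand side is linearly bounded on $I$ by Lemma~\ref{lem:compress}.
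Since $g''/g'$ has no zeros, it follows that $j(h)$ is linearly bounded on $I$ for every $h$ supported in $I$.
The same then holds for $a(h)=\Psi(h)-j(h')$.
Both vectors are regular by Lemma~\ref{lem:existence}.
\end{proof}

\subsection{The charge of the compressed field}

\begin{lemma}\label{lem:charge}
The vector $a$ of Lemma~\ref{lem:split_fields} satisfies $Q_a=P_n$ as forms on $\cH^\infty$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:compress}, Eq.~\eqref{eq:aj} and Lemma~\ref{lem:RS}, we have
\begin{equation}\label{eq:forms}
\tau_f(\eta,\eta')=\langle\eta,(\Phi_a(f)+\Phi_j(f'))\eta'\rangle\qquad(\eta,\eta'\in\cH^\infty).
\end{equation}
Choose $\rho\in C_c^\infty(\RR,\RR)$ equal to $1$ near $0$, and put $\rho_R(x)=\rho(x/R)$.
As $R\to\infty$, the vector fields $\rho_R\partial_x$ tend to $\partial_x$ boundedly and pointwise on $S^1$, and the functions $\rho_R'$ tend to $0$ uniformly.
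A matrix element of a field between two finite energy vectors involves only finitely many Fourier coefficients of the test function.
So, for $\eta,\eta'\in\cH^\fin$, the right-hand side of Eq.~\eqref{eq:forms} with $f=\rho_R$ tends to $\langle\eta,Q_a\eta'\rangle$.

For the same reason, $\tau_{\rho_R}$ tends to $P_n$ between finite energy vectors of $\cB$, which are dense in $D(P^{1/2})$ for the form norm.
Conjugating Eq.~\eqref{eq:Pbound} by a dilation gives $\pm\tau_{\rho_R}\le C_\rho(R^{-1}+P)$.
Hence $\tau_{\rho_R}$ tends to $P_n$ on all of $D(P^{1/2})$, and in particular on $\cH^\fin$.
This proves the equality on $\cH^\fin$, and it extends to $\cH^\infty$ by continuity.
\end{proof}

\subsection{The equivalence with the split property}\label{subsec:final}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\cA$ be a strongly additive M\"obius covariant net.
Suppose that $\cA$ is a half-line subnet of a net with an approximate stress-energy tensor, for instance of a countable tensor product of conformal nets.
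Then $\cA$ is diffeomorphism covariant if and only if it is split.
Both properties hold if the representation of lowest weight two has finite multiplicity in $\cH$.
\end{theorem}

\begin{proof}
Every conformal net is split by~\cite{MTW18}.
Conversely, suppose that $\cA$ is split or that $\dim M_2<\infty$.
For each $n$, Lemmas~\ref{lem:split_fields} and~\ref{lem:charge} give a regular vector $a^{(n)}\in M_2$ with $Q_{a^{(n)}}=P_n$ as forms on $\cH^\infty$.
Since $\cH^\infty\subset D(P^{1/2})$, these forms lie between $0$ and $P$ and converge to $P$.
By Theorem~\ref{thm:criterion}, the net $\cA$ is diffeomorphism covariant.
\end{proof}

Together with Remark~\ref{rem:class}, the theorem gives the following.

\begin{corollary}
Let $\cA$ be obtained from conformal nets and derivatives of the $U(1)$-current by countable tensor products, M\"obius covariant subnets and dual nets, applied finitely many times in any order.
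If $\cA$ is strongly additive and split, then it is diffeomorphism covariant.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item Neither hypothesis of the corollary can be dropped, as the two families of examples recalled in the introduction show.
\item If $\cB$ itself is a conformal net, then $P_n=P$, and Lemmas~\ref{lem:charge} and~\ref{lem:diff} suffice. The split property is thus needed only when the ambient central charge is infinite.
\item The embedding was used only to produce the vectors $a^{(n)}$ of Theorem~\ref{thm:criterion}. For a general strongly additive split net, the question is therefore equivalent to the existence of such an approximating sequence, which we have not been able to construct.
\end{enumerate}
\end{remark}

\end{document}
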